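\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\Ul}{\mathscr{U}_{\leq\lambda}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\ceI}{\mathcal{I}}
\newcommand{\ceL}{\mathcal{L}}
\newcommand{\ceN}{\mathcal{N}}
\newcommand{\ceO}{\mathcal{O}}
\newcommand{\ceR}{\mathcal{R}}
\newcommand{\ceS}{\mathcal{S}}
\newcommand{\ceV}{\mathcal{V}}
\newcommand{\ceZ}{\mathcal{Z}}
\newcommand{\mbM}{\mathbf{M}}
\newcommand{\mbN}{\mathbf{N}}
\newcommand{\ol}[1]{\overline{#1}}
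\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{psn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[2-Representations Of Affine Kac--Moody 2-Categories]{Classification Of The Simple Transitive 2-Representations Of Affine Kac--Moody 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finitary simple transitive 2-representations of affine Kac--Moody 2-categories without any highest weight or cyclotomic hypothesis. The essential case is that of level zero. In every affine type we describe the level zero quotients of the 2-category as localisations of quotients of the KLR category, and deduce a categorical form of the Chari--Pressley classification by Drinfeld polynomials. In simply laced types and characteristic zero, we show that the simple transitive 2-representations of level zero are classified by triples consisting of a dominant weight $\sum m_i\varpi_i$, a conjugacy class in $\prod\gl_{m_i}$, and a simple module category over the representations of its centraliser.
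\end{abstract}
\maketitle

\section{Introduction}

The basic problem in the 2-representation theory of Mazorchuk and Miemietz is to classify the simple transitive 2-representations of a given 2-category. One of the principal examples is the Kac--Moody 2-category $\cU$ of Khovanov--Lauda \cite{KL} and Rouquier \cite{Ro08}. For its cyclotomic quotients in finite type the problem was solved in \cite{MM}. Macpherson \cite{Mac} extended the theory to 2-categories with infinitely many objects, and showed that in any type every simple transitive 2-representation of a truncated cyclotomic quotient is a cell 2-representation. Like Rouquier's structure theory \cite{Ro08,Ro12}, these results concern 2-representations with a highest weight.

In affine type this leaves out the richest part of the subject. By work of Chari and Pressley \cite{Ch,CP86}, a simple integrable module with finite dimensional weight spaces has a highest weight, has a lowest weight, or is of level zero. The last class contains the finite dimensional modules and the loop modules, and is governed by Drinfeld polynomials. Non-trivial level zero 2-representations do not factor through any cyclotomic quotient. Earlier work on them has concentrated on constructions. Mackaay, Macpherson and Vaz \cite{MMV24} defined evaluation 2-functors in type $A_2^{(1)}$, and Lee \cite{Lee} recently categorified the extremal weight modules and the level zero fundamental modules. Related questions for affine Soergel bimodules are studied in \cite{MMV26}.

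This paper treats the classification problem for $\cU$ itself. The main structural result is Theorem \ref{Pres}. It states that the quotient of $\cU$ attached to a level zero weight is obtained from the KLR category by killing certain objects and inverting a single object. In particular, the 1-morphisms $F_i$ and all the bubbles become redundant. In Theorem \ref{MainGen} we deduce, in every affine type, that the simple transitive 2-representations of level zero correspond bijectively to what we call simple Drinfeld categories. These are module categories over the imaginary part of the KLR category which satisfy categorical versions of the two conditions on a Drinfeld polynomial: it has bounded degree, and its leading coefficient is invertible.

For the types $A_n^{(1)}$, $D_n^{(1)}$ and $E_n^{(1)}$, in characteristic zero and with the geometric KLR parameters, we go on to eliminate KLR algebras from the answer. Fix $\lambda=\sum m_i\varpi_i$, let $G_\lambda=\prod\GL_{m_i}$, and take weights modulo the null root. Theorem \ref{MainADE} states that the finitary simple transitive 2-representations with top weight $\lambda$ correspond bijectively to pairs $(x,\ceN)$, where $x$ is an element of the Lie algebra of $G_\lambda$ up to conjugacy and $\ceN$ is a simple finite module category over $\Rep Z_{G_\lambda}(x)$. For the full weight lattice one divides the centraliser by the scalars. Thus the rigidity found in \cite{MM,Mac} fails at level zero: for example, every finite subgroup of the centraliser gives a simple transitive 2-representation. We list the possible $\ceN$ when all $m_i\leq1$. We do not list them in general, and outside the setting of Theorem \ref{MainADE} our classification stops at Drinfeld categories.

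The paper is organised as follows. Section \ref{SecPre} fixes notation, proves some general lemmas and disposes of non-zero level. Section \ref{SecQuot} is devoted to Theorem \ref{Pres}, and Section \ref{SecDrin} to Theorem \ref{MainGen}. In Section \ref{SecADE} we combine these with the description of imaginary KLR algebras by Kleshchev and Muth \cite{KM19} to prove Theorem \ref{MainADE}, and give some applications.

\section{Affine Kac--Moody 2-Categories}\label{SecPre}

\subsection{Initial Definitions}

Let $\Lg$ be an affine Kac--Moody algebra over $\CC$ with Chevalley generators $e_i,f_i,h_i$, simple roots $\alpha_i$ ($i\in I$), null root $\delta$, Weyl group $W$ and positive part $\Ln_+$. We write $I=\{0\}\sqcup I_0$ with the labelling of \cite{Kac}, reversed in type $A_{2n}^{(2)}$, so that $\alpha_0$ has coefficient one in $\delta$. Let $\Lg_0$ be the simple Lie algebra attached to $I_0$. Throughout, $X$ is either the weight lattice $P=\bigoplus\ZZ\Lambda_i\oplus\ZZ\delta$ or its quotient $P_{\mathrm{cl}}=P/\ZZ\delta$.

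The \emph{classical part} $\ol\mu$ of a weight $\mu$ is its restriction to the Cartan subalgebra $\mathfrak{h}_0$ of $\Lg_0$. We compare classical parts in the dominance order. Every real root $\beta$ has $\ol\beta>0$ or $\ol\beta<0$.

Let $\kk$ be an algebraically closed field in which the symmetrising integers of $\Lg$ are invertible, and fix homogeneous KLR polynomials $Q_{ij}(u,v)$. Let $\cU$ be the Kac--Moody 2-category with object set $X$ \cite{KL,Ro08,Br}. A \emph{word} is a product of the 1-morphisms $E_i$ and $F_i$. The 1-morphisms of $\cU$ are direct sums of shifts of graded summands of words, and they satisfy the Krull--Schmidt theorem. We allow 2-morphisms of all degrees and usually ignore shifts. Let $\ceR$ be the KLR monoidal category, completed in the same way. It is generated by the objects $E_i$, the dots $y$ and the crossings $\tau$. A 1-morphism coming from $\ceR$ is called \emph{upward}.

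For a Krull--Schmidt category $\mathcal{K}$, let $[\mathcal{K}]$ be the complex vector space with basis the indecomposable objects, up to isomorphism and shift. We often use the following observation.
\begin{equation}\label{KS}
\text{If $[Z]$ is in the span of $[Y_1],\dots,[Y_r]$, then $Z\in\add\{Y_1,\dots,Y_r\}$.}
\end{equation}

\begin{defn}
A \emph{2-representation} of a $\kk$-linear 2-category is a $\kk$-linear 2-functor $\mbM$ to additive idempotent complete categories. It is \emph{finitary} if each $\mbM(\mu)$ has finite dimensional hom-spaces and finitely many indecomposable objects up to isomorphism. It is \emph{simple} if it is non-zero and has no non-zero proper ideal.
\end{defn}

A simple 2-representation is generated by any non-zero object, so the simple finitary 2-representations are precisely the simple transitive ones of \cite{MM,Mac}. All classifications below are up to equivalence. We use the following known facts about $\cU$.

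\begin{enumerate}[(U1)]
\item $E_i$ and $F_i$ are biadjoint, and the relations $[e_i,f_j]=\delta_{ij}h_i$ lift to isomorphisms \cite{Br}. Hence every word is in the additive closure of the words having all their $F$'s on the left. Also, if $Y$ is upward then $F_jY$ is in the additive closure of the words $Y'$ and $Y'F_j$ with $Y'$ upward.

\item We have $[\ceR]=U(\Ln_+)$, and $[\cU]$ is the idempotented enveloping algebra $\dot U$. Let
\[b_i(u)=u^{-\langle h_i,\mu\rangle}\Big(1+\sum_{r\geq1}b_{i,r}u^{-r}\Big)\]
be the normalised generating series of the clockwise $i$-bubbles, including the fake ones. Then $B=\End(\one_\mu)$ is the polynomial algebra on the $b_{i,r}$, and for upward $Y,Y'$ horizontal composition gives
\[\Hom_\ceR(Y,Y')\otimes B\cong\Hom_\cU(Y\one_\mu,Y'\one_\mu).\]
This is the non-degeneracy theorem \cite{KL,WeU}. It implies that indecomposable objects of $\ceR$ remain indecomposable in $\cU$, so summands of upward 1-morphisms are upward.

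\item For dominant weights $\Lambda,\Lambda'$ there is a graded Krull--Schmidt 2-representation categorifying the tensor product $L(-\Lambda)\otimes L(\Lambda')$ of a lowest and a highest weight module. It has an object whose class is the tensor product $\xi\otimes\eta$ of the lowest and the highest weight vector \cite{We15,WeU}.

\item For an upward word $Y$, let $r_i(Y;u)$ be the following product over the strands of $Y$. A strand of colour $i$ with dot $y$ contributes $(u-y)^{-2}$, and a strand of colour $j\neq i$ contributes the multiple of $Q_{ij}(u,y)$ which is monic in $u$. The bubble slide relations say that
\[b_i(u)\,Y=r_i(Y;u)\cdot Y\,b_i(u).\]
Up to non-zero scalars, closing $y^r\in\End(E_i\one_{\mu-\alpha_i})$ on the right gives the coefficient of $u^{-r-1}$ in $b_i(u)$. Similarly, closing the right strand of $\tau\in\End(E_iE_i\one_{\mu-\alpha_i})$ gives the polynomial part of $b_i(u)$ evaluated at $u=y$. See \cite[Sections 5 and 7]{BE}.
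\end{enumerate}

We refer to closing the rightmost or leftmost strand as taking the \emph{right} or \emph{left trace}. By biadjunction, any composite $Y\to ZF_j\to Y'$ is the right trace of a composite $YE_j\to Z\to Y'E_j$. Likewise, any composite $Y\to F_jZ\to Y'$ is the left trace of a composite $E_jY\to Z\to E_jY'$.

We write $g[u_1,\dots,u_r]$ for the iterated divided differences of a polynomial $g(u)$.

\begin{lem}\label{Newton}
Let the nil-Hecke algebra $\End_\ceR(E_i^a)$ act on an object $m$, and let $K$ be a commutative algebra of endomorphisms of $m$ commuting with this action. Then the kernel of $K[y_1,\dots,y_a]\to\End(m)$ is stable under permutations and divided differences. If $g\in K[u]$ and $g(y_s)=0$ for some $s$, then on $m$ we have
\[g(u)=g[y_1,\dots,y_a,u]\prod_{s=1}^a(u-y_s).\]
In particular $g(u)=\prod(u-y_s)$ if $g$ is monic of degree $a$, and $m=0$ if $g$ is monic of smaller degree.
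\end{lem}
\begin{proof}
Permutations are realised by conjugation in the nil-Hecke algebra, and $\tau_sf-s(f)\tau_s=\pm\partial_s(f)$. This gives the first claim. Hence $g[y_1,\dots,y_r]=0$ for $1\leq r\leq a$, and the rest is Newton's interpolation formula.
\end{proof}

\subsection{Restriction And Localisation}

The next lemma is a version of \cite[Corollary 4.10]{MMMT}, and of its extension in \cite{Mac}, without finiteness assumptions.

\begin{lem}\label{Res}
Let $\cC$ be a $\kk$-linear 2-category in which every 1-morphism $Y$ has a right adjoint $Y^*$, and let $\cC_S$ be the full sub-2-category on a set $S$ of objects. Restriction is a bijection from the simple 2-representations of $\cC$ not vanishing on $S$ to the simple 2-representations of $\cC_S$. It preserves and reflects finite dimensionality of hom-spaces.
\end{lem}
\begin{proof}
Let $\mbM$ be simple with non-zero restriction $\mbN$. The ideal of $\mbM$ generated by an ideal $\mathcal{J}$ of $\mbN$ consists of sums of morphisms $g\circ Y(f)\circ h$ with $f\in\mathcal{J}$, so its restriction to $S$ is $\mathcal{J}$. Hence $\mbN$ is simple.

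Conversely, given a simple $\mbN$, let $\widehat\mbN(\mu)$ be the category of morphisms $\cC(\mu,-)\to\mbN$ of 2-representations of $\cC_S$. Precomposition makes $\widehat\mbN$ a 2-representation of $\cC$, which restricts to $\mbN$ by the Yoneda lemma. Let $\mbN'$ be the sub-2-representation generated by $\mbN$. In any 2-representation, applying $Y^*$ and composing with the unit gives
\[\Hom(Yn,m)\cong\Hom(n,Y^*m).\]
Therefore every non-zero ideal of $\mbN'$ meets $\mbN$, and $\mbN'$ is simple. The same isomorphism gives the statement on hom-spaces. Finally, if $\mbN$ is the restriction of a simple $\mbM$, then the morphism $\mbM\to\widehat\mbN$ given by $m\mapsto(Z\mapsto Zm)$ is an equivalence on $S$. By the displayed isomorphism it is fully faithful, with essential image $\mbN'$.
\end{proof}

\begin{lem}\label{Loc}
Let $\cA\to\cC$ be a $\kk$-linear monoidal functor of additive categories, and let $D\in\cA$ have invertible image. Assume that for each $Z\in\cC$ some $ZD^r$ is a summand of an object in the image, and that
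\[\varinjlim_r\Hom_\cA(YD^r,Y'D^r)\to\Hom_\cC(Y,Y')\]
is bijective for all $Y,Y'\in\cA$. Then restriction is a bijection from the 2-representations of $\cC$ to those 2-representations of $\cA$ on which $D$ acts by an equivalence. An ideal is $\cC$-stable if and only if it is stable under $\cA$ and $D^{-1}$. If $\cA$ and $\cC$ are compatibly $\ZZ$-graded and $D$ is homogeneous, the same holds for 2-representations $\mbN=(\mbN_k)_{k\in\ZZ}$ in which objects of degree $d$ map $\mbN_k$ to $\mbN_{k+d}$.
\end{lem}
\begin{proof}
The assumptions say that, up to idempotent completion, the left $\cA$-module category $\cC$ is the colimit of $\cA\to\cA\to\cdots$ along $Y\mapsto YD$. Hence the category of $\cA$-module functors $\cC\to\mbN$ is the limit of copies of $\mbN$ along $D$. If $D$ acts by an equivalence, evaluation at the unit is therefore an equivalence of $\cA$-module categories from this functor category to $\mbN$. Now $\cC$ acts on the functor category by precomposition, so the action on $\mbN$ extends to $\cC$. For any extension, $n\mapsto(Z\mapsto Zn)$ is a $\cC$-module functor inverse to evaluation, which gives uniqueness. The statement on ideals follows from the first assumption. The graded case is proved in the same way, using homogeneous functors.
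\end{proof}

\subsection{Weights And The Case Of Non-Zero Level}

A \emph{weight} of a 2-representation $\mbM$ of $\cU$ is a $\mu\in X$ with $\mbM(\mu)\neq0$. If $\mbM$ is simple, its weights lie in one coset of the root lattice, so $\mbM$ has a \emph{level}. The following argument is in the spirit of \cite{Ch}.

\begin{psn}\label{Weights}
Let $\mbM$ be a simple finitary 2-representation of $\cU$ of level $\ell$. Then $[\mbM]$ is integrable. If $\ell=0$, the weights of $\mbM$ have finitely many classical parts. If $\ell>0$ (respectively $\ell<0$), then $X=P$ and $\mbM$ has a weight $\mu$ such that no $\mu+\alpha_i$ (respectively $\mu-\alpha_i$) is a weight.
\end{psn}
\begin{proof}
For any object $m$, the dot on $E_im$ satisfies a monic polynomial, so $E_i^am=0$ for large $a$ by Lemma \ref{Newton}. The same holds for $F_i$, so $[\mbM]$ is integrable.

An integrable $\Lg_0$-module with finite dimensional weight spaces is finite dimensional, since each simple summand has a zero or minuscule weight. If $X=P_{\mathrm{cl}}$, it follows that $[\mbM]$ is finite dimensional, and so $\ell=0$. Let $X=P$ and let $d(\mu)$ be the coefficient of $\delta$ in $\mu$. By the same remark, there are finitely many weights with a given value of $d$.

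Choose $R>0$ such that $\alpha+R\ZZ\delta$ consists of real roots for each root $\alpha$ of $\Lg_0$. Let $\mu$ be a weight, and assume either that $\ell=0$ and $\ol\mu\neq0$, or that $\ell>0$ and $d(\mu)\geq R$. Choose $n\in R\ZZ$ with $0\leq d(\mu)-n<R$. In both cases there is a root $\alpha$ of $\Lg_0$ with $(\alpha+n\delta,\mu)>0$. Then $\mu-\alpha-n\delta$ is one of the finitely many weights with $0\leq d<R$. So such $\mu$ have finitely many classical parts, which settles $\ell=0$.

Let $\ell>0$. If $d$ were unbounded above, some classical part would occur with arbitrarily large $d$. Applying translations in $W$ would then give infinitely many classical parts with $d\geq R$, a contradiction. We may thus maximise first $d(\mu)$ and then $\ol\mu$. The case $\ell<0$ is symmetric.
\end{proof}

Given this, the classification at non-zero level is essentially due to Rouquier \cite{Ro08,Ro12}. We state it for negative level, the other case being symmetric.

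\begin{psn}\label{NonZero}
The simple finitary 2-representations of $\cU$ of negative level correspond bijectively to pairs consisting of a dominant $\Lambda\in P$ of positive level and a family of monic polynomials $g_i\in\kk[u]$ of degrees $\langle h_i,\Lambda\rangle$. They are given by the projective modules over the cyclotomic KLR algebras defined by the $g_i$.
\end{psn}
\begin{proof}
By Proposition \ref{Weights} and simplicity, $\mbM$ has a unique lowest weight $-\Lambda$, and $\Lambda$ is dominant. Modulo the objects $-\Lambda-\alpha_i$, the endomorphism category of $-\Lambda$ is $\add\{\one_{-\Lambda}\}$. So every ideal of $\mbM(-\Lambda)$ is stable. By Lemma \ref{Res}, $\mbM(-\Lambda)$ is the category of finite dimensional vector spaces, and $\mbM$ is determined by the resulting character of $B$. By (U4) this character sends $b_i(u)$ to a polynomial $g_i(u)$, and $g_i(y)=0$. Conversely, the cyclotomic quotient defined by any such polynomials gives a finitary 2-representation with this character \cite{KK,Ro12}. It is generated by its lowest weight category, so it is simple by the adjunction argument in Lemma \ref{Res}.
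\end{proof}

\section{The Level Zero Quotients}\label{SecQuot}

For the rest of the paper, $\lambda\in X$ has level zero and $m_i:=\langle h_i,\lambda\rangle\geq0$ for $i\in I_0$.

\begin{defn}
Let $\Pi$ be the set of weights $\mu$ in the coset of $\lambda$ modulo the root lattice such that $\ol{w\mu}\leq\ol\lambda$ for all $w\in W$. Let $\Ul$ be the quotient of $\cU$ by the 2-ideal generated by the identities of the $\one_\nu$ with $\nu\notin\Pi$. A 1-morphism is \emph{null} if it vanishes in $\Ul$.
\end{defn}

Let $\WW$ be the quotient of $\dot U1_\lambda$ by the span of the words passing through a weight outside $\Pi$, and let $v$ be its generator. This is the \emph{global Weyl module} of \cite{CP01}; see \cite{FMS} for twisted types.

\subsection{The Extremal Path}

Choose a translation $\vartheta\in W$ such that $\vartheta^{-1}\beta-\beta\in\ZZ_{>0}\delta$ for all real roots with $\ol\beta<0$, and a reduced expression $\vartheta=s_{i_n}\cdots s_{i_1}$. Extend $(i_k)$ periodically to $k\in\ZZ$. Every element of $I$ occurs, since $\vartheta$ has infinite order. Define $w_k$ by $w_0=1$ and $w_k=s_{i_k}w_{k-1}$, and put
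\[\beta_k=w_{k-1}^{-1}\alpha_{i_k},\qquad \mu_k=w_k\lambda,\qquad a_k=-\langle h_{i_k},\mu_{k-1}\rangle.\]
The roots $\beta_1,\dots,\beta_n$ are the inversions of $\vartheta$, and $\beta_{k+n}=\vartheta^{-1}\beta_k$. The inversions have negative classical part, and each $\vartheta$-orbit of roots with negative classical part contains one. Hence the $\beta_k$ are precisely the real roots with negative classical part. It follows that $a_k\geq0$ and $\lambda-\beta_k\notin\Pi$. Since $\Pi$ is $W$-stable,
\begin{equation}\label{Out}
\mu_{k-1}-\alpha_{i_k}\notin\Pi\qquad\text{and}\qquad\mu_k+\alpha_{i_k}\notin\Pi.
\end{equation}
We define 1-morphisms
\[D_k=E_{i_k}^{(a_k)}\colon\mu_{k-1}\to\mu_k,\qquad D_{k,l}=D_k\cdots D_{l+1}\colon\mu_l\to\mu_k,\qquad D=D_{n,0}.\]
The weight of $D$ is a multiple of $\delta$. By \eqref{Out} and $\mathfrak{sl}_2$-theory, the class of $D_k$ is invertible in $\dot U/(1_\nu:\nu\notin\Pi)$. So there are generators $v_k\in\WW$ with $v_0=v$ and $v_k=[D_k]v_{k-1}$, and the annihilator of $v_k$ in $\dot U1_{\mu_k}$ is spanned by the words passing outside $\Pi$.

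We call a subspace of $\dot U1_\mu$ \emph{based} if it is spanned by classes of indecomposable 1-morphisms. If $\langle h_i,\mu\rangle=-a\leq0$, put
\[J_i(\mu)=\dot Uf_i1_\mu+\dot Ue_i^{a+1}1_\mu.\]
If $\langle h_i,\mu\rangle=a\geq0$, define $J_i(\mu)$ by interchanging $e_i$ and $f_i$.

\begin{lem}\label{BasedJ}
$J_i(\mu)$ is based.
\end{lem}
\begin{proof}
By symmetry let $\langle h_i,\mu\rangle=-a\leq0$. Consider dominant $\Lambda,\Lambda'$ with $\Lambda'-\Lambda=\mu$ and $\langle h_i,\Lambda'\rangle=0$. The object in (U3) is annihilated by $F_i$ and $E_i^{a+1}$. So if $Z$ is a summand of a word ending on the right in $F_i$ or $E_i^{a+1}$, then $[Z](\xi\otimes\eta)=0$. It thus suffices to show that an element annihilating all these vectors $\xi\otimes\eta$ lies in $J_i(\mu)$.

Let $u^+$ run over a homogeneous basis of a complement of $U(\Ln_+)e_i^{a+1}$ in $U(\Ln_+)$, and $u^-$ over one of a complement of $U(\Ln_-)f_i$ in $U(\Ln_-)$. Since the two halves commute modulo shorter words, the $u^+u^-1_\mu$ span $\dot U1_\mu/J_i(\mu)$. Now $u^+u^-(\xi\otimes\eta)$ equals $u^+\xi\otimes u^-\eta$ plus terms of smaller total depth. So any finitely many of these vectors are linearly independent once the labels of $\Lambda$ and $\Lambda'$ away from $i$ are large.
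\end{proof}

The next result is a form of the categorification of extremal weight modules due to Lee \cite{Lee}. We include a short proof, which like his follows \cite[Section 8]{Kas}.

\begin{psn}\label{Based}
The annihilator of each $v_k$ is based. A 1-morphism $Z$ with source $\mu_k$ is null if and only if $[Z]v_k=0$, and $[\Ul(\mu_k,-)]\cong\WW$. Each $D_k$ is an equivalence in $\Ul$.
\end{psn}
\begin{proof}
Call a generator of a $\dot U$-module based if its annihilator is based. By Lemma \ref{BasedJ}, a based generator $v'$ of weight $\mu$ remains based after imposing the relations $J_i(\mu)v'=0$. Assume that these hold and that $\langle h_i,\mu\rangle=-a\leq0$. Right multiplications by $f_i^{(a)}$ and $e_i^{(a)}$ are mutually inverse isomorphisms between $\dot U1_\mu/J_i(\mu)$ and $\dot U1_{s_i\mu}/J_i(s_i\mu)$. Both have non-negative integer matrices in the bases of indecomposables, so they permute these bases. Hence $v'$ is based if and only if $e_i^{(a)}v'$ is.

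Let $\WW'$ be generated by vectors $v'_k$ of weight $\mu_k$, subject to
\[J_{i_k}(\mu_{k-1})v'_{k-1}=0,\qquad v'_k=e_{i_k}^{(a_k)}v'_{k-1}\qquad(k\in\ZZ).\]
Starting from $\dot U1_\lambda$, we impose these relations one at a time, moving outwards along the path in both directions. By the previous paragraph, the annihilator of $v'_k$ is an increasing union of based subspaces, and so is based.

For each $i$, both $e_i$ and $f_i$ are nilpotent on one of the generators $v'_k$, so $\WW'$ is integrable. The vector $v'_k$ is, up to sign, the image of $v'_0$ under a lift of $w_k$. So the relation $f_{i_k}v'_{k-1}=0$ says that $\Lg_{-\beta_k}v'_0=0$. Thus $v'_0$ is killed by all root spaces with positive classical part. By the PBW theorem and $W$-invariance, the weights of $\WW'$ lie in $\Pi$. Conversely, the relations of $\WW'$ hold in $\WW$ by \eqref{Out}. Hence $\WW'=\WW$, which proves the first claim.

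An indecomposable is null exactly when it is a summand of a word passing outside $\Pi$, so the second sentence follows from the first. Finally, the two composites of $D_k$ with $F_{i_k}^{(a_k)}$ have the classes of identity 1-morphisms in $\Ul$, and are therefore isomorphic to them.
\end{proof}

Let $\ceZ_l$ be the additive closure in $\cU$ of the 1-morphisms $Z'Y$, where $Z'$ is arbitrary and $Y$ is upward and null with source $\mu_l$.

\begin{lem}\label{Dense}
Let $Z$ have source $\mu_k$. For all $l\ll k$, the 1-morphism $ZD_{k,l}$ of $\cU$ is the direct sum of an upward 1-morphism and an object of $\ceZ_l$. If $Z$ is null, then $ZD_{k,l}\in\ceZ_l$.
\end{lem}
\begin{proof}
Let $j=i_{l+1}$ and $a=a_{l+1}$. The identity
\[f_j^{(a+2)}e_j^{(a+1)}1_{\mu_l}=\sum_s\binom{a+1}{s}e_j^{(a+1-s)}f_j^{(a+2-s)}1_{\mu_l}\]
shows that $F_j\one_{\mu_l}$ is a summand of $F_j^{(a+2)}E_j^{(a+1)}\one_{\mu_l}$. By \eqref{Out}, $F_j\one_{\mu_l}\in\ceZ_l$.

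If the first claim holds for some $l$, it holds for all smaller $l$. We may assume that $Z$ is a word and argue by induction on its length. Multiplication on the left by $E_j$ preserves the claim. For $F_j$, decrease $l$ until $i_{l+1}=j$, and apply (U1) and the previous paragraph. For the second claim, the upward summand is null.
\end{proof}

\subsection{Bubbles As Polynomials In Dots}

\begin{defn}
Let $\ceL$ be the category with objects $Yp_k$, for $Y\in\ceR$ and $k\in\ZZ$, subject to $Yp_k=YD_kp_{k-1}$, and with
\[\Hom_\ceL(Yp_k,Y'p_k)=\varinjlim_{l\to-\infty}\Hom_\ceR(YD_{k,l},Y'D_{k,l})/N_l.\]
Here $N_l$ consists of the morphisms factoring through an object $Y''\in\ceR$ such that $Y''\one_{\mu_l}$ is null.
\end{defn}

This is a left module category over $\ceR$ whose definition involves no bubbles. The following lemma will allow us to recover them.

\begin{lem}\label{Key}
Let $p$ be an object of a left $\ceR$-module category, let $Y$ be an upward word not involving $E_i$, and let $a\geq0$. Assume that $E_i^{a+1}p=0$ and, if $a>0$, that $YE_i^{a-1}p=0$. Let $y_1,\dots,y_a$ be the dots on $E_i^a$. Then
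\[g(u)=r_i(Y;u)\prod_{s=1}^a(u-y_s)^{-1}\]
acts on $YE_i^ap$ as a polynomial in $u$. Moreover $g(y)=0$ on $E_iYE_i^ap$, where $y$ is the dot on the leftmost strand.
\end{lem}
\begin{proof}
Write $q(u)=r_i(Y;u)$. Pulling an $i$-strand with dot $y$ across $Y$ and back gives a non-zero multiple of $q(y)$. If $a=0$, this shows that $q(y)$ factors through $YE_ip=0$, as required.

Let $a>0$ and let $y_a$ be the dot adjacent to $Y$. Then $q(y_a)$ factors through $E_iYE_i^{a-1}p=0$. By Lemma \ref{Newton}, $g(u)=q[y_1,\dots,y_a,u]$ is a polynomial.

Next consider the two endomorphisms of $E_iYE_i$ which interchange the outer strands, with their crossing placed to the left and to the right of $Y$ respectively. Move this crossing past one strand of $Y$ at a time. By the braid relation, the quadratic relation and the Leibniz rule, the difference of the two endomorphisms is a non-zero multiple of $q[y_a,y]$. Evaluated on $E_i^{a-1}p$, they factor through $E_i^2YE_i^{a-1}p=0$ and $YE_i^{a+1}p=0$. Hence $q[y_a,y]=0$ on $E_iYE_i^ap$. Taking divided differences in $y_1,\dots,y_a$ gives $g(y)=0$.
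\end{proof}

Let $\pi_k(u)=\prod(u-y_s)$, the product over the dots of $D_k$. For $i\in I$ and $k\in\ZZ$, let $k'\leq k$ be maximal with $i_{k'}=i$, and define
\begin{equation}\label{Beta}
b_i^k(u)=r_i(D_{k,k'};u)\,\pi_{k'}(u)^{-1}\in\End_\ceL(p_k)((u^{-1})).
\end{equation}
This series has leading term $u^{-\langle h_i,\mu_k\rangle}$. Its coefficients are polynomials in dots which are symmetric on each divided power, so they commute with each other as $i$ varies.

\begin{lem}\label{Slide}
\begin{enumerate}[(a)]
\item If $i=i_{k+1}$, then $b_i^k(u)$ is a polynomial and $b_i^k(y)=0$ on $E_ip_k$.
\item For all $i$ and $k$, we have $b_i^{k+1}(u)=r_i(D_{k+1};u)\cdot D_{k+1}b_i^k(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply Lemma \ref{Key} with $p=p_{k'-1}$, $a=a_{k'}$ and $Y$ the word underlying $D_{k,k'}$. The objects $E_i^{a+1}p$ and $YE_i^{a-1}p$ have weights $\mu_{k'}+\alpha_i$ and $\mu_k-\alpha_i$, so they vanish by \eqref{Out}.

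Part (b) holds by definition if $i\neq i_{k+1}$. If $i=i_{k+1}$, then $b_i^k(u)$ is monic of degree $a_{k+1}$, so it equals $\pi_{k+1}(u)$ on $D_{k+1}p_k$ by (a) and Lemma \ref{Newton}. As $r_i(D_{k+1};u)=\pi_{k+1}(u)^{-2}$, both sides of (b) equal $\pi_{k+1}(u)^{-1}$.
\end{proof}

By (U2), the substitution $b_i(u)\mapsto b_i^k(u)$ defines a functor
\[\Psi_k\colon Y\one_{\mu_k}\mapsto Yp_k\]
to $\ceL$ from the full subcategory of $\cU(\mu_k,-)$ on the upward 1-morphisms. It commutes with the left action of $\ceR$. Comparing Lemma \ref{Slide}(b) with the bubble slides gives
\begin{equation}\label{Compat}
\Psi_l(fD_{k,l})=\Psi_k(f)\qquad(l\leq k).
\end{equation}

\subsection{The Presentation Theorem}

\begin{lem}\label{Right}
If $j=i_{k+1}$, then $\Psi_k$ annihilates every 2-morphism which factors through $YF_j\one_{\mu_k}$ with $Y$ upward.
\end{lem}
\begin{proof}
Such a 2-morphism is the right trace of some $g\colon Y_1E_j\to Y_2E_j$, and we may take $Y_1,Y_2$ to be upward words. After sliding all bubbles to the far left, we may assume that $g$ lies in $\ceR$. By the basis theorem for KLR algebras (see \cite[Section 3]{KK}), $g$ is a sum of morphisms of the forms $g_1\otimes y^r$ and $(g_1E_j)\circ(Y_3\tau)\circ(g_2E_j)$, with $\tau\in\End(E_jE_j)$. By (U4) and Lemma \ref{Slide}(a), $\Psi_k$ annihilates the right traces of both.
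\end{proof}

\begin{lem}\label{Left}
The kernel of $\Psi_k$ is closed under left traces.
\end{lem}
\begin{proof}
Let $g\colon E_jY\one_{\mu_k}\to E_jY'\one_{\mu_k}$ satisfy $\Psi_k(g)=0$. Write $g=\sum g_s\otimes b_s$ with $g_s$ in $\ceR$ and $b_s\in B$. For $l\ll k$, let $\tilde b_s\in\End_\ceR(D_{k,l})$ be the polynomial in dots representing $\Psi_k(b_s)$. Then
\[gD_{k,l}=\sum_sg_s\otimes(b_sD_{k,l}-\tilde b_s)+g',\qquad\text{where }g'=\sum_sg_s\otimes\tilde b_s.\]
Left traces commute with horizontal composition on the right, and $\Psi_l$ annihilates $b_sD_{k,l}-\tilde b_s$ by \eqref{Compat}. So $\Psi_l$ annihilates the left trace of the first sum.

The morphism $g'$ lies in $\ceR$ and vanishes in $\ceL$. After decreasing $l$, it factors through an upward $Y''$ with $Y''\one_{\mu_l}$ null, and we may also arrange that $i_{l+1}=j$. The left trace of $g'$ factors through the null 1-morphism $F_jY''\one_{\mu_l}$. By (U1), each indecomposable summand of the latter is either upward, and hence zero in $\ceL$, or a summand of some $Y'''F_j$ with $Y'''$ upward. By Lemma \ref{Right}, $\Psi_l$ annihilates the left trace of $g'$. The result follows from \eqref{Compat}.
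\end{proof}

Since the $D_k$ are equivalences in $\Ul$, there are canonical maps from the hom-spaces of $\ceL$ to those of $\Ul$. We can now give the main theorem of this section.

\begin{thm}\label{Pres}
Let $k\in\ZZ$.
\begin{enumerate}[(a)]
\item For every 1-morphism $Z$ with source $\mu_k$ and all $l\ll k$, the 1-morphism $ZD_{k,l}$ is isomorphic in $\Ul$ to an upward one.
\item For all $Y,Y'\in\ceR$, the canonical map
\[\Hom_\ceL(Yp_k,Y'p_k)\to\Hom_{\Ul}(Y\one_{\mu_k},Y'\one_{\mu_k})\]
is bijective.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) follows from Lemma \ref{Dense}.

For surjectivity in (b), it suffices by (U2) to show that the bubbles at $\mu_k$ lie in the image. Let $i$ and $k'$ be as in \eqref{Beta}. By \eqref{Out}, all right traces of colour $i$ at $\mu_{k'-1}$ vanish in $\Ul$. By (U4), the series $b_i(u)$ at this weight is therefore a monic polynomial of degree $a_{k'}$ with $b_i(y)=0$. By Lemma \ref{Newton} it equals $\pi_{k'}(u)$ on $D_{k'}$. Sliding it across $D_{k,k'-1}$ shows that the series $b_i(u)$ at $\mu_k$ is the image of $b_i^k(u)$.

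For injectivity, after changing $k$ we may assume that the given morphism of $\ceL$ is $\Psi_k(f)$ with $f$ in $\ceR$, and that $f$ vanishes in $\Ul$. Then $f$ factors in $\cU$ through a null 1-morphism. By Lemma \ref{Dense} and (U1), for $l\ll k$ the 2-morphism $fD_{k,l}$ is a sum of 2-morphisms factoring through 1-morphisms $F_{j_1}\cdots F_{j_r}Y''$, with $Y''$ upward and null. Each of these is an iterated left trace of a 2-morphism between upward 1-morphisms which factors through $Y''$. The latter is annihilated by $\Psi_l$, since $Y''p_l=0$. By Lemma \ref{Left} and \eqref{Compat}, $\Psi_k(f)=\Psi_l(fD_{k,l})=0$.
\end{proof}

\section{Drinfeld Categories And Simple Transitive 2-Representations}\label{SecDrin}

\subsection{The Classification In All Affine Types}

Let $\ceR^{\mathrm{im}}\subseteq\ceR$ be the full monoidal subcategory of objects with weights in $\ZZ_{\geq0}\delta$. Since $\Pi+\delta=\Pi$, the objects $Y$ with $Y\one_\lambda$ null form a two-sided tensor ideal of $\ceR^{\mathrm{im}}$. We denote the quotient by $\cA_\lambda$. Let $S=\lambda+\ZZ\delta\subseteq X$, which is a single point if $X=P_{\mathrm{cl}}$.

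\begin{defn}
A \emph{Drinfeld category} of degree $\ol\lambda$ is a family $\mbN$ of finitary categories $\mbN(\mu)$, $\mu\in S$, with an action of $\ceR^{\mathrm{im}}$ compatible with weights, such that:
\begin{enumerate}[(D1)]
\item every element of $[\ceR^{\mathrm{im}}]\subseteq U(\Ln_+)$ which annihilates $v\in\WW$ acts as zero on $[\mbN]$;
\item $D$ acts by equivalences.
\end{enumerate}
It is \emph{simple} if it is non-zero and has no non-zero proper ideal stable under $\ceR^{\mathrm{im}}$ and $D^{-1}$.
\end{defn}

By Proposition \ref{Based}, the numerical condition (D1) says exactly that the action factors through $\cA_\lambda$.

A \emph{top weight} of a simple finitary 2-representation $\mbM$ of level zero is a weight whose classical part is maximal. One exists by Proposition \ref{Weights}, and its classical part is dominant.

\begin{thm}\label{MainGen}
Let $\Lg$ be of any affine type. The top weights of a simple finitary 2-representation of $\cU$ of level zero all have the same classical part. Restriction to $S$ is a bijection from the simple finitary 2-representations with a top weight in $S$ to the simple Drinfeld categories of degree $\ol\lambda$.
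\end{thm}
\begin{proof}
Let $\lambda$ be a top weight of $\mbM$ and let $0\neq m\in\mbM(\lambda)$. As $m$ generates $\mbM$, the weights of $\mbM$ are those of the integrable module $\dot U[m]$. The root spaces with positive classical part annihilate $[m]$, so these weights lie in $\Pi$. This proves the first claim. It also shows that the 2-representations in the second claim are precisely the simple finitary 2-representations of $\Ul$ which do not vanish on $S$.

Let $\cC_\lambda$ be the full sub-2-category of $\Ul$ on $S$. As translation by $\delta$ is a symmetry of $\Ul$, we may view it as a monoidal category graded by $\ZZ\delta$. By Proposition \ref{Based} and Theorem \ref{Pres}, the functor $\cA_\lambda\to\cC_\lambda$ and the object $D$ satisfy the assumptions of Lemma \ref{Loc}. So simple Drinfeld categories are the same as simple finitary 2-representations of $\cC_\lambda$. By Lemma \ref{Res}, each such $\mbN$ extends to a unique simple 2-representation $\mbM$ of $\Ul$, which has finite dimensional hom-spaces.

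It remains to see that each $\mbM(\mu)$ has finitely many indecomposable objects. The global Weyl module is finitely generated as a right module over its highest weight algebra $\bigoplus_{\mu\in S}\WW_\mu$ \cite{CP01,FMS}. By Proposition \ref{Based}, this algebra is $[\cC_\lambda]$. By \eqref{KS} there are thus finitely many $Y_s\colon\nu_s\to\mu$, with $\nu_s\in S$, such that every 1-morphism of $\Ul$ from $S$ to $\mu$ lies in $\add\{Y_sZ:Z\in\cC_\lambda\}$. Hence $\mbM(\mu)$ is the additive closure of the finitely many objects $Y_sn$ with $n\in\mbN(\nu_s)$ indecomposable.
\end{proof}

\subsection{Drinfeld Polynomials}

We now make (D1) explicit for untwisted $\Lg$. Write $t$ for the loop variable, and define $P_{i,k}\in U(t\mathfrak{h}_0[t])$, for $i\in I_0$, by
\[P_i(u)=\sum_{k\geq0}P_{i,k}u^k=\exp\Big(-\sum_{r\geq1}\frac{h_i\otimes t^r}{r}u^r\Big).\]
By \cite{CP01,CFK}, the $P_{i,k}$ with $k>m_i$ annihilate $v$, and the highest weight algebra of $\WW$ is the localised polynomial ring
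\begin{equation}\label{Top}
[\cC_\lambda]=\CC[P_{i,k}:1\leq k\leq m_i][P_{i,m_i}^{-1}:i\in I_0].
\end{equation}

Let $\ceI$ be the quotient of $\ceR^{\mathrm{im}}$ by the words having a right segment of weight $\gamma$ with $\ol\gamma\not\leq0$. These words are null for every $\lambda$, so each $\cA_\lambda$ is a quotient of the monoidal category $\ceI$.

\begin{lem}\label{KI}
$[\ceI]$ is the polynomial ring on the $P_{i,k}$, $k\geq1$. The classes of the objects vanishing in $\cA_\lambda$ span the ideal generated by the $P_{i,k}$ with $k>m_i$.
\end{lem}
\begin{proof}
If $\beta$ is a positive root with $\ol\beta>0$, then $U(\Ln_+)\Lg_\beta$ is contained in the span of the words with a right segment of weight $\beta$. By the PBW theorem, $[\ceI]$ is therefore a quotient of $U(t\mathfrak{h}_0[t])=\CC[P_{i,k}]$. By \eqref{Top}, the maps from this ring to the various $[\cC_\lambda]$ are jointly injective and have the stated kernels. Now apply Proposition \ref{Based}.
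\end{proof}

Thus (D1) says that the action factors through $\ceI$ and that $P_i(u)$ acts on $[\mbN]$ as a polynomial of degree at most $m_i$.

\section{A Specialisation To Simply Laced Types}\label{SecADE}

From now on $\Lg$ is of type $A_n^{(1)}$ ($n\geq1$), $D_n^{(1)}$ or $E_n^{(1)}$, and $\kk$ has characteristic zero. We use the geometric parameters of \cite{KM19}, for which $Q_{ij}(u,v)=\pm(u-v)^{-\langle h_i,\alpha_j\rangle}$.

\subsection{The Imaginary Category}

For $i\in I_0$, choose a sequence $j_1=0$ and $j_2,\dots,j_h\in I_0$, with $j_h=i$, such that $\gamma_s=\alpha_{j_1}+\dots+\alpha_{j_s}$ is a real root for $s<h$ and $\gamma_h=\delta$. Put
\[\Gamma_i^k=E_{j_h}^{(k)}\cdots E_{j_1}^{(k)}\in\ceI,\qquad V_i=\Gamma_i^1.\]
These are the Gelfand--Graev words of \cite{KM17}.

In weight $r\delta$, the category $\ceI$ consists of the graded projective modules over the semicuspidal algebra of \cite{KM19} for a balanced order, with words read from right to left. Indeed, that algebra is obtained by killing the words with a right (respectively left) segment whose weight is not a sum of positive roots with classical part $\leq0$ (respectively $\geq0$). These include the words killed in $\ceI$, and by the PBW theorem and \eqref{KS} they vanish in $\ceI$.

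Kleshchev and Muth identify the endomorphism algebra of a projective generator with an affine zigzag algebra, whose generators act on one or two adjacent tensor factors. In monoidal terms their result reads as follows.

\begin{thm}[{\cite[Theorems A and B]{KM19}}]\label{Zig}
Let $V=\bigoplus_{i\in I_0}V_i$. Then $\ceI$ is the additive closure of the powers $V^r$. The morphisms between these are generated by
\begin{itemize}
\item $a\colon V_i\to V_j$ of degree $1$, for adjacent $i,j\in I_0$,
\item $c,z\colon V_i\to V_i$ of degree $2$,
\item $s\colon V_iV_j\to V_jV_i$ of degree $0$,
\end{itemize}
with the following defining relations. The morphisms $a$ and $c$ satisfy the relations of the zigzag algebra $\mathsf{Z}$ of $I_0$; in particular $c^2=0$, and $c$ is a composite of two $a$'s if $|I_0|>1$. The morphism $z$ commutes with $\mathsf{Z}$. The morphisms $s$ satisfy the Coxeter relations and are natural with respect to $\mathsf{Z}$. Finally, $s(z\otimes1)-(1\otimes z)s$ is the Casimir element of $\mathsf{Z}$, a sum of terms $c\otimes1$, $1\otimes c$ and $a\otimes a$.

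Moreover, $\End(V^r)\cong\kk[z_1,\dots,z_r]\otimes\mathsf{Z}^{\otimes r}\otimes\kk S_r$ as a vector space.
\end{thm}

Since $\End(V^r)$ is non-negatively graded and semisimple in degree zero, the indecomposable objects of $\ceI$ are the products $\prod_i\mathbb{S}_{\nu_i}(V_i)$ of Schur functors. We need to locate the $P_{i,k}$ among them.

\begin{lem}\label{GG}
The object $\Gamma_i^k$ is indecomposable, and its class is a non-zero multiple of $P_{i,k}$. If $i$ and $j$ are adjacent, then the degrees of non-zero homogeneous morphisms $\Gamma_i^2\to\Gamma_j^2$ and $\Gamma_j^2\to\Gamma_i^2$ add up to at least $8$.
\end{lem}
\begin{proof}
Let $\Ln_0=\Ln_+\cap\Lg_0$. Modulo $U(\Ln_+)\Ln_0$, left multiplication by $e_l$ agrees with $\ad e_l$ for $l\in I_0$. Put $\mathsf{e}_1=e_0$ and $\mathsf{e}_s=[e_{j_s},\mathsf{e}_{s-1}]$. For $1<s<h$ we have $(\alpha_{j_s},\gamma_{s-1})=-1$, so $[e_{j_s},\mathsf{e}_s]=0$ and $(\ad e_{j_s})^k(\mathsf{e}_{s-1}^k)=k!\,\mathsf{e}_s^k$. Hence $[\Gamma_i^k]$ is a non-zero multiple of the image of $e_i^{(k)}(f_i\otimes t)^{(k)}$ in $[\ceI]$. This image is $\pm P_{i,k}$ by Garland's identity (see \cite[Section 1]{CP01}).

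We now work in the quotient of $\ceR$ by the words ending on the right in some $E_l$, $l\in I_0$. As $U(\Ln_+)/U(\Ln_+)\Ln_0\cong U(t\Lg_0[t])$, it follows from \eqref{KS} that a word with $k$ letters $E_0$ and weight $\gamma$ vanishes there if $(\gamma,\gamma)>2k^2$.

Let $W_s=E_{j_s}^{(k)}\cdots E_{j_1}^{(k)}$ with $s<h$, and let $Y,Y'$ involve only letters $l\in I_0$ with $(\alpha_l,\gamma_s)<0$. By the basis theorem, $\Hom(YW_s,Y'W_s)$ is spanned by diagrams indexed by double cosets. A diagram for a non-trivial double coset factors through a word with a right segment of weight $k\gamma_s-\nu$, where $\nu$ is a non-zero sum of such $\alpha_l$. This weight has squared length greater than $2k^2$. Therefore
\[\Hom(Y,Y')\otimes\End(W_s)\to\Hom(YW_s,Y'W_s)\]
is surjective.

Taking $Y=Y'=E_{j_{s+1}}^{(k)}$, we see inductively that $\End(W_s)$ and $\End(\Gamma_i^k)$ are non-negatively graded, with degree zero part spanned by the identity. So $\Gamma_i^k$ is indecomposable. By its class it is then independent of the chosen sequence, up to shift.

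For adjacent $i,j$, choose sequences which agree up to $\gamma_{h-2}=\delta-\alpha_i-\alpha_j$. Take $k=2$, $Y=E_i^{(2)}E_j^{(2)}$ and $Y'=E_j^{(2)}E_i^{(2)}$. Morphisms between $Y$ and $Y'$ in either direction have degree at least $4$, which gives the last claim.
\end{proof}

Alternating signs like those in the next statement also occur, in type $A$, in \cite{EK}.

\begin{psn}\label{Ext}
There are signs $\varepsilon_i$, opposite for adjacent vertices, such that $\Gamma_i^k$ is the exterior power $\Lambda^kV_i$ formed with respect to the symmetry $\varepsilon_is$. A Drinfeld category of degree $\ol\lambda$ is the same as a finitary action of $\ceI$, compatible with weights, in which each $\Lambda^{m_i+1}V_i$ acts as zero and each $\Lambda^{m_i}V_i$ acts by equivalences.
\end{psn}
\begin{proof}
The map $[\ceI]\to\CC[P_{i,1},P_{i,2},\dots]$ killing the $P_{l,k}$ with $l\neq i$ annihilates every indecomposable involving some $V_l$ with $l\neq i$. By counting dimensions, the $\mathbb{S}_\nu(V_i)$ map to a basis of its target. In particular $\Gamma_i^k\cong\mathbb{S}_{\nu_k}(V_i)$ for a partition $\nu_k$ of $k$. Replacing $s$ by $-s$ transposes partitions, so we can choose $\varepsilon_i$ to make $\nu_2=(1,1)$.

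By Lemma \ref{KI} for $\ol\lambda=(k-1)\varpi_i$, the ideal $(P_{i,k},P_{i,k+1},\dots)$ is spanned by Schur functors. In degree $k+1$ it has dimension two. There it contains $\nu_{k+1}$ and every partition obtained by adding a box to $\nu_k$. So each $\nu_k$ is a rectangle, and $\nu_{k+1}$ is obtained from it by adding a box. Hence $\nu_k=(1^k)$.

Suppose that $\varepsilon_i=\varepsilon_j$ for adjacent $i,j$. By Theorem \ref{Zig}, $a\otimes a$ then restricts to non-zero morphisms in both directions between $\Lambda^2V_i$ and $\Lambda^2V_j$. Their degrees add up to $4$, contradicting Lemma \ref{GG}.

By Lemma \ref{KI} and \eqref{KS}, $\cA_\lambda$ is the quotient of $\ceI$ by the objects $\Lambda^{m_i+1}V_i$. The class $[D]$ is a unit in the ring \eqref{Top}, and by Theorem \ref{Pres}(a) this ring is $[\cA_\lambda][[D]^{-1}]$. So $[D]$ is proportional to $\prod P_{i,m_i}^{n_i}$ with all $n_i>0$. Being invertible in $\cC_\lambda$, the object $D$ is indecomposable in $\cA_\lambda$. Therefore
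\begin{equation}\label{Det}
D\cong\prod_i(\Lambda^{m_i}V_i)^{n_i}\quad\text{in }\cA_\lambda.
\end{equation}
The factors commute up to isomorphism, so (D2) holds if and only if each of them acts by equivalences.
\end{proof}

\subsection{Vanishing Of The Zigzag Morphisms}

\begin{psn}\label{Vanish}
The morphisms $a$ and $c$ act as zero on every simple Drinfeld category $\mbN$.
\end{psn}
\begin{proof}
Let $\varphi\colon V_i\to V_j$ be one of these morphisms. We first show that it suffices to prove that some tensor power $\varphi^{\otimes r}$ acts as zero. Let $\mathcal{J}$ be the ideal of the underlying category generated by the components $\varphi_n$, $n\in\mbN$. By naturality of $s$, the morphism $V_l(\varphi_n)$ is isomorphic to $\varphi_{V_ln}$. By \eqref{Det}, $D(\varphi_n)$ is likewise isomorphic to $\varphi_{Dn}$, and hence $D^{-1}(\varphi_n)$ to $\varphi_{D^{-1}n}$. So $\mathcal{J}$ is stable. If $\mathcal{J}\neq0$, every identity morphism has the form $\id_n=\sum g\circ\varphi_{n'}\circ h$, and naturality gives
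\[(\varphi^{\otimes r})_n=\sum V_j^r(g)\circ(\varphi^{\otimes(r+1)})_{n'}\circ V_i^r(h).\]
By induction on $r$, no tensor power of $\varphi$ then acts as zero.

Let $\varphi=a$. The morphism $a^{\otimes r}\colon V_i^r\to V_j^r$ commutes with the actions of $S_r$ through $\varepsilon_is$. In $\cA_\lambda$, the partitions occurring in $V_i^r$ have at most $m_i$ rows. Since $\varepsilon_j=-\varepsilon_i$, those occurring in $V_j^r$ have at most $m_j$ columns. So $a^{\otimes r}=0$ for $r>m_im_j$. This completes the proof if $|I_0|>1$.

It remains to treat $c$ in type $A_1^{(1)}$. Here $V=E_1E_0$, and $\End(V)=\kk[z,c]/(c^2)$ is generated by the two dots $y_1,y_0$. The element $(y_1-y_0)^2$ factors through $E_0E_1=0$, so $y_1-y_0$ is a non-zero multiple of $c$. By (U4), sliding $b_{1,1}$ across $V$ changes it by $2(y_1-y_0)$. As $\mbN$ is a 2-representation of $\cC_\lambda$, a multiple of this bubble gives an endomorphism $\zeta$ of the identity functor with
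\[\zeta_{V^rn}-V^r(\zeta_n)=(c_1+\dots+c_r)_n,\]
where $c_s$ acts on the $s$th factor. The two terms on the left commute and the right side is nilpotent, so the equation remains true when $\zeta$ is replaced by its nilpotent part $\zeta'$. The finitary categories $\mbN(\mu)$ fall into finitely many equivalence classes by (D2), so $(\zeta')^e=0$ for a single $e$. Taking $r=2e$ gives
\[0=(c_1+\dots+c_{2e})^{2e}=(2e)!\,c^{\otimes2e}\]
on $\mbN$, as required.
\end{proof}

\subsection{The Main Result}

Let $G_\lambda=\prod_{i\in I_0}\GL_{m_i}(\kk)$, let $\gl_\lambda$ be its Lie algebra, and let $\ceO=\kk[\gl_\lambda]$. Put
\[H=H_\lambda=\begin{cases}G_\lambda&\text{if }X=P_{\mathrm{cl}},\\ G_\lambda/\kk^\times&\text{if }X=P,\end{cases}\]
where $\kk^\times$ acts diagonally by scalars. For $K=G_\lambda$ or $H$, let $\ceV^K\subseteq\Coh^K(\gl_\lambda)$ be the monoidal category of the equivariant $\ceO$-modules $U\otimes\ceO$ with $U\in\Rep K$.

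\begin{psn}\label{Free}
The simple Drinfeld categories $\mbN$ of degree $\ol\lambda$ with $\mbN(\lambda)\neq0$ correspond bijectively, via $\mbN\mapsto\mbN(\lambda)$, to the simple finitary 2-representations of $\ceV^H$.
\end{psn}
\begin{proof}
By Proposition \ref{Vanish} we may replace $\cA_\lambda$ by its quotient $\ceS$ by $a$ and $c$. Rescale $s$ on $V_iV_i$ by $\varepsilon_i$. By Theorem \ref{Zig} and Proposition \ref{Ext}, $\ceS$ is then the free symmetric monoidal category on objects $V_i$ with endomorphisms $z$, subject to $\Lambda^{m_i+1}V_i=0$. Here and below we work up to additive and idempotent completion.

Without the $z$'s, this presentation gives the polynomial representations of $G_\lambda$, by Schur--Weyl duality. In particular, the symmetry of $D\otimes D$ is the identity. The colimit $\ceS'$ of $\ceS$ along $-\otimes D$ is therefore the symmetric monoidal category obtained by inverting $D$. By \eqref{Det}, inverting $D$ in polynomial representations gives $\Rep G_\lambda$. So a symmetric monoidal functor out of $\ceS'$ is a symmetric monoidal functor $T$ out of $\Rep G_\lambda$, together with an endomorphism of each $T(V_i)$.

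These endomorphisms amount to a morphism $T(\gl_\lambda^*)\to\one$, that is, to an algebra morphism from the ind-object $T(\ceO)$ to $\one$. This is the same as an extension of $T$ to free $\ceO$-modules. Hence $\ceS'\simeq\ceV^{G_\lambda}$, and Lemma \ref{Loc} applies to $\ceS\to\ceV^{G_\lambda}$. This proves the claim for $X=P_{\mathrm{cl}}$.

For $X=P$, the grading by $\ZZ\delta$ is the grading by the weight of the scalars, whose degree zero part is $\ceV^H$. We apply Lemma \ref{Res} to the single object $\lambda$. Being finitary is preserved in both directions: if $U\neq0$ has degree $k$, then any $U'$ of degree $k$ is a summand of $U\otimes(U^*\otimes U')$.
\end{proof}

\begin{defn}
Let $K$ be an algebraic group. A \emph{finite module category} over $\Rep K$ is a category $A\text{-mod}$, for a finite dimensional algebra $A$, with a $\kk$-linear action of $\Rep K$ which is exact in both variables. We call it \emph{simple} if its projective objects form a simple 2-representation.
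\end{defn}

The action is given by a monoidal functor $\Phi$ to $A$-bimodules. Simplicity means that $A\neq0$ has no non-zero proper ideal $J$ with $\Phi(U)J\subseteq J\Phi(U)$ for all $U$. For example, every indecomposable semisimple finite module category is simple.

\begin{thm}\label{MainADE}
Let $\Lg$ be of type $A_n^{(1)}$, $D_n^{(1)}$ or $E_n^{(1)}$, let $\kk$ have characteristic zero, and take the geometric parameters. The finitary simple transitive 2-representations $\mbM$ of $\cU$ of level zero with top weight $\lambda$ correspond bijectively to pairs $(x,\ceN)$, where
\begin{itemize}
\item $x$ runs over representatives of the conjugacy classes in $\gl_\lambda$, and
\item $\ceN$ is a simple finite module category over $\Rep H_x$, where $H_x$ is the stabiliser of $x$ in $H_\lambda$.
\end{itemize}
The category $\mbM(\lambda)$ is equivalent to the category of projective objects of $\ceN$.
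\end{thm}
\begin{proof}
By Theorem \ref{MainGen} and Proposition \ref{Free}, we must classify the simple finitary 2-representations of $\ceV^H$. Such a 2-representation consists of the projective modules over a finite dimensional algebra $A$, with a monoidal functor $\Phi$ from $\ceV^H$ to finite dimensional $A$-bimodules. As $H$ is reductive, the objects of $\ceV^H$ are projective and generate $\Coh^H(\gl_\lambda)$. So $\Phi$ extends uniquely to a right exact monoidal functor on $\Coh^H(\gl_\lambda)$.

We first find the orbit. For an $H$-stable ideal $\La\subseteq\ceO$, let $J_\La$ be the image of $\Phi(\La)\to\Phi(\ceO)=A$. By the symmetry of the tensor product, $\Phi(U)J_\La=J_\La\Phi(U)$ for all $U$. So $J_\La$ is $0$ or $A$. The assignment $\La\mapsto J_\La$ respects sums and products. Hence there is a largest stable ideal $\Lp$ with $J_\Lp=0$, and it is prime among stable ideals. Since $H$ is connected, $\Lp$ is prime. The domain $\ceO^H/\Lp^H$ embeds in the centre of $A$, so it equals $\kk$. The zero set of $\Lp$ thus lies in a fibre of the adjoint quotient. Such a fibre has finitely many orbits, so the zero set is the closure of a unique orbit $Hx$.

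Next we show that $\Phi$ depends only on restrictions to this orbit. Since $\Phi(\ceO/\Lp)=A$, the functor $\Phi$ factors through restriction to $\ol{Hx}$. Let $\La\not\subseteq\Lp$ be a stable ideal, so that $\pi\colon\Phi(\La)\to A$ is surjective. The two multiplication maps $\La\otimes_\ceO\La\to\La$ coincide, so $\pi(w)w'=w\pi(w')$ for all $w,w'\in\Phi(\La)$. Choosing $w$ with $\pi(w)=1$ shows that $\pi$ is injective. Hence $\Phi$ inverts the multiplication map $\La\otimes\mathcal{F}\to\mathcal{F}$ for every $\mathcal{F}$.

Now let $\psi\colon\mathcal{F}\to\mathcal{F}'$ be a morphism in $\Coh^H(\ol{Hx})$ which is invertible over $Hx$. Its kernel and cokernel are annihilated by some such $\La$. The formula
\[f\otimes f'\otimes m\mapsto f\,\psi^{-1}(f'm)\]
defines a morphism $\La\otimes\La\otimes\mathcal{F}'\to\mathcal{F}$ whose composites with $\psi$ on either side are multiplication maps. So $\Phi(\psi)$ is invertible. Therefore $\Phi$ factors through a right exact monoidal functor on the Serre quotient
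\[\Coh^H(Hx)\simeq\Rep H_x.\]
This category is rigid. Hence the resulting bimodules are projective on both sides, and by dualising we see that the functor is exact. We obtain a finite module category $\ceN=A\text{-mod}$ over $\Rep H_x$.

Conversely, the projective objects of a finite module category over $\Rep H_x$ form a finitary 2-representation of $\ceV^H$, through the fibre at $x$. The fibre functor on $\Coh^H(\gl_\lambda)$ is right exact, so the two constructions are mutually inverse by uniqueness of right exact extensions. Finally, every $H_x$-module is a quotient of the fibre of an object of $\ceV^H$, and the condition $\Phi(U)J\subseteq J\Phi(U)$ passes to quotients of $U$. So the two notions of simplicity agree.
\end{proof}

\subsection{An Application: Explicit Families}

We keep the assumptions of Theorem \ref{MainADE}.

\begin{cor}
Let $\ol\lambda$ be a sum of $r\geq1$ distinct fundamental weights. Put $r'=r$ if $X=P_{\mathrm{cl}}$ and $r'=r-1$ if $X=P$. The finitary simple transitive 2-representations with top weight $\lambda$ correspond bijectively to triples $(x,L,\psi)$, where $x\in\kk^r$, $L\subseteq\ZZ^{r'}$ is a subgroup of finite index, and $\psi\in H^2(L,\kk^\times)$.
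\end{cor}
\begin{proof}
Here $H$ is a torus of rank $r'$ acting trivially on $\gl_\lambda=\kk^r$. Its simple representations act by equivalences, which preserve the radical. So a simple module category is semisimple, with a transitive action of $\ZZ^{r'}$ on its simple objects. Such categories are classified by the stabiliser $L$ and the class $\psi$.
\end{proof}

In particular, for $X=P$ a fundamental weight is the top weight of exactly one simple transitive 2-representation for each $x\in\kk$. For larger weights there is no such uniqueness, in contrast with Proposition \ref{NonZero} and with \cite{MM,Mac}.

\begin{cor}
For every $x\in\gl_\lambda$, every finite subgroup $\Gamma\subseteq H_x$ and every $\psi\in H^2(\Gamma,\kk^\times)$, there is a finitary simple transitive 2-representation $\mbM$ with top weight $\lambda$ such that $\mbM(\lambda)$ is the category of $\psi$-projective representations of $\Gamma$. If $\sum m_i\geq2$, then already for $x=0$ the number of indecomposable objects of $\mbM(\lambda)$ takes every positive value.
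\end{cor}
\begin{proof}
Every representation of $\Gamma$ is a summand of one restricted from $H_x$. So the $\psi$-projective representations of $\Gamma$ form an indecomposable semisimple module category over $\Rep H_x$, and Theorem \ref{MainADE} applies. If $\sum m_i\geq2$, then $H$ contains a non-trivial torus, and hence cyclic subgroups of all orders.
\end{proof}

These examples are not exhaustive. For $X=P_{\mathrm{cl}}$, $\ol\lambda=2\varpi_i$ and $x=0$, restriction from $\GL_2$ to $\mathrm{SL}_2$ turns every indecomposable semisimple finite module category over $\Rep\mathrm{SL}_2$ into a simple transitive 2-representation of $\cU$. These module categories were classified in terms of graphs and bilinear forms by Etingof and Ostrik \cite{EO}.

\begin{thebibliography}{MMMT}

\bibitem[Br]{Br} J.~Brundan, \emph{On the definition of Kac--Moody 2-category}, Math. Ann. 364 (2016).

\bibitem[BE]{BE} J.~Brundan and A.~Ellis, \emph{Super Kac--Moody 2-categories}, Proc. Lond. Math. Soc. 115 (2017).

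\bibitem[Ch]{Ch} V.~Chari, \emph{Integrable representations of affine Lie-algebras}, Invent. Math. 85 (1986).

\bibitem[CFK]{CFK} V.~Chari, G.~Fourier and T.~Khandai, \emph{A categorical approach to Weyl modules}, Transform. Groups 15 (2010).

\bibitem[CP86]{CP86} V.~Chari and A.~Pressley, \emph{New unitary representations of loop groups}, Math. Ann. 275 (1986).

\bibitem[CP01]{CP01} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001).

\bibitem[EO]{EO} P.~Etingof and V.~Ostrik, \emph{Module categories over representations of $SL_q(2)$ and graphs}, Math. Res. Lett. 11 (2004).

\bibitem[EK]{EK} A.~Evseev and A.~Kleshchev, \emph{Blocks of symmetric groups, semicuspidal KLR algebras and zigzag Schur--Weyl duality}, Ann. of Math. 188 (2018).

\bibitem[FMS]{FMS} G.~Fourier, N.~Manning and A.~Savage, \emph{Global Weyl modules for equivariant map algebras}, Int. Math. Res. Not. (2015).

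\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. 190 (2012).

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. 73 (1994).

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. 1 (2010).

\bibitem[KM17]{KM17} A.~Kleshchev and R.~Muth, \emph{Imaginary Schur--Weyl duality}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[KM19]{KM19} A.~Kleshchev and R.~Muth, \emph{Affine zigzag algebras and imaginary strata for KLR algebras}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[Lee]{Lee} S.-H.~Lee, \emph{The crystal of the categorified quantum group}, arXiv:2609.30073.

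\bibitem[MMV24]{MMV24} M.~Mackaay, J.~Macpherson and P.~Vaz, \emph{Evaluation 2-functors for Kac--Moody 2-categories of type $A_2$}, arXiv:2409.10434.

\bibitem[MMMT]{MMMT} M.~Mackaay, V.~Mazorchuk, V.~Miemietz and D.~Tubbenhauer, \emph{Simple transitive 2-representations via (co)algebra 1-morphisms}, Indiana Univ. Math. J. 68 (2019).

\bibitem[MMV26]{MMV26} M.~Mackaay, V.~Miemietz and P.~Vaz, \emph{Almost finitary birepresentation theory and applications to affine Soergel bimodules}, arXiv:2604.20604.

\bibitem[Mac]{Mac} J.~Macpherson, \emph{Extension of the 2-representation theory of finitary 2-categories to locally (graded) finitary 2-categories}, Ark. Mat. 60 (2022).

\bibitem[MM]{MM} V.~Mazorchuk and V.~Miemietz, \emph{Transitive 2-representations of finitary 2-categories}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Ro08]{Ro08} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

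\bibitem[Ro12]{Ro12} R.~Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. 19 (2012).

\bibitem[We15]{We15} B.~Webster, \emph{Canonical bases and higher representation theory}, Compos. Math. 151 (2015).

\bibitem[We]{WeU} B.~Webster, \emph{Unfurling Khovanov--Lauda--Rouquier algebras}, arXiv:1603.06311.

\end{thebibliography}
\end{document}
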